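\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cube}{\{0,1\}^N}
\newcommand{\zeros}{\mathrm{zeros}}

\begin{document}

\title{\bf Amortized Strategies for Levine's Hat Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Levine's hat game: each of $n$ players wears an infinite stack of random black and white hats, sees only the other stacks, and has to point to a black hat in her own. The best known strategy wins with probability $\Omega(1/\log n)$, and Levine conjectured that the optimal probability tends to zero.

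We show that the decay disappears if the team is given a few extra guesses. For every $\eps>0$ and every $n$, with probability $\Omega(1/\log(1/\eps))$ all players find a black hat using at most $(1+\eps)n$ guesses in total. Moreover, any number of players can win with probability $1-\eps$ using $(1+o(1))\log_2(1/\eps)$ guesses each in expectation, which is optimal even for one player.

We also prove Levine's conjecture, with any fixed number of guesses per player, for translation-invariant strategies that depend only on the number of black hats at each level. The conjecture for general strategies remains open.
\end{abstract}

\section{Introduction}

Each of $n$ players wears an infinite stack of hats. Every hat is black or white according to an independent fair coin, and each player sees all the stacks except her own. The players may agree on a strategy in advance but may not communicate. We consider the following game.

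\vskip 3pt $\textsc{hats}(n)$: Each player names a level. The team wins if every player has a black hat at the level that she named. \vskip 3pt

\noindent Let $V_n$ be the optimal probability of winning. The game is due to Levine, who conjectured that $V_n\to0$ (see \cite{Buhler,AFKK}). The known bounds are far apart. A strategy of Winkler gives $V_n=\Omega(1/\log n)$, and Buhler et al.\ \cite{Buhler} showed that $0.35\le V_2<0.362$. Alon, Friedgut, Kalai and Kindler \cite{AFKK} proved that $V_n$ is strictly decreasing, and related the conjecture to independent sets in Hamming powers of Kneser graphs. We know of no upper bound that tends to zero, and of no improvement on the order of Winkler's bound.

The usual explanation of the conjecture is that among many players some will have very unusual stacks, and nobody can tell whether she is one of them. In this paper we determine how many guesses these players cost the team. We allow a player to name a finite list of levels. She succeeds if one of them holds a black hat, and we count the total length of the lists. We are not aware of earlier work on this amortized game. Our results are as follows.
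\begin{itemize}
\item The amortized form of Levine's conjecture is false. For all $n$ and $0<\eps\le1$, with probability at least $1/(2\log_2(1/\eps)+16)$ the team wins and makes at most $(1+\eps)n$ guesses (Theorem~\ref{thm:budget}).
\item The expected number of guesses per player needed to win with probability $1-\eps$ is $\log_2(1/\eps)+O(\log\log(1/\eps))$, uniformly in $n$ (Corollary~\ref{cor:sharp}). To first order, $n$ players are as efficient as one.
\item The strategy behind the second result belongs to a natural class, which we call level-sum strategies. We prove Levine's conjecture for this class, even when every player may make a fixed number $g$ of guesses (Theorem~\ref{thm:levelsum}). Hence, within the class, bounded average length suffices for winning with probability close to $1$, while bounded maximal length forces the probability to $0$.
\end{itemize}
We stress that we do not settle Levine's conjecture itself, and we do not improve the bounds on $V_n$. Our first result shows that a proof of the conjecture cannot tolerate any fixed fraction of additional guesses.

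\paragraph{Constructions:}
Restrict the stacks to $N$ levels, view them as vectors in $\cube$, and let $t\in\Z^N$ be their sum. A player with stack $x$ knows $s=t-x$. The players cover $\Z^N$ by random simplices of the form $\{s: s\le c,\ \sum_k(c_k-s_k)\le r\}$. Each player picks a simplex containing her point $s$, and names the levels $k$ for which $s$ lies on the facet $s_k=c_k$.

If all these hats are white, then adding $x$ to $s$ crosses none of the facets, so $t$ lies in the same simplex. But $x$ has about $N/2$ black hats, so $t$ even lies in a simplex with the same corner and much smaller volume. The latter event depends only on $t$. Thus it is one unlikely event, shared by all the players. A player whose point is not covered knows this, and turns to a denser covering at the price of one more guess.

Random coverings go back to Rogers \cite{Rogers}. Our choice of simplices by exponential variables is a form of correlated sampling \cite{KT,LiElGamal}. Making the errors of all players coincide is the idea behind the solution of Ebert's hat problem \cite{EMV}. For the first result we combine our covering with Winkler's strategy, which we use on a constant number of levels.

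\paragraph{Techniques:}
The upper bound for level-sum strategies is based on Fourier analysis. Let $A$ be the set of sums $t$ at which the team is likely to win. For each $s$, consider the restriction of $A$ to the cube $s+\cube$. The proof has three steps.
\begin{itemize}
\item After fixing boundedly many coordinates, this restriction is insensitive to any $g$ further coordinates. This is a standard energy increment, as in \cite{Green}. H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM} use a similar reduction to resilient functions for hitting problems in product spaces.
\item Most cubes through a given point $t$ draw their fixed coordinates from one common bounded list. This follows from hypercontractivity.
\item We slide the cube so that all the fixed coordinates become white. No list of length $g$ can then be reliable. The common list guarantees that the cubes obtained in this way have non-negligible density.
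\end{itemize}

\paragraph{Future work:}
The main open question is still whether $V_n\to0$. The third step above is the place where we most rely on the stacks being simply added, and it would be interesting to replace it by an argument that applies to sums of arbitrary functions of the stacks. We also do not know whether some strategy outside our class wins with constant probability using a fixed number of guesses. Finally, any improvement of the order $1/\log(1/\eps)$ in Theorem~\ref{thm:budget} would improve Winkler's bound; see Appendix~\ref{app:compare}.

\section{Preliminaries}

\subsection{Hat games}

The stack of player $i$ is a uniformly random $x^i\in\{0,1\}^{\N}$, where $1$ stands for black. We say that $x$ \emph{misses} a set $J$ of levels if $x_k=0$ for all $k\in J$.

\begin{definition}
A \emph{strategy} gives each player $i$ a finite nonempty list of levels, as a measurable function of $(x^j)_{j\ne i}$ and of shared randomness that is independent of the hats. The team \emph{wins} if no player's stack misses her list. For $\eps\ge0$, let $V_n(\eps)$ be the supremum, over all strategies, of the probability that the team wins and the lists have total length at most $(1+\eps)n$.
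\end{definition}

By averaging, shared randomness does not affect $V_n(\eps)$. In particular $V_n(0)=V_n$.

\subsection{Functions on the hypercube}

We write $[N]=\{1,\ldots,N\}$, and $|y|=\sum_k y_k$ for a nonnegative vector $y$. The cube $\cube$ carries the uniform measure. For $S\subseteq[N]$ let $\chi_S(x)=\prod_{k\in S}(2x_k-1)$, and for $F:\cube\to\R$ let $\hat F(S)=\E[F\chi_S]$. For $Z\subseteq[N]$ and $z\in\{0,1\}^Z$, we denote by $F_z$ the function on $\{0,1\}^{[N]\setminus Z}$ obtained by fixing the coordinates in $Z$ to $z$. Then
\begin{equation}\label{eq:restrict}
\widehat{F_z}(S)=\sum_{R\subseteq Z}\hat F(R\cup S)\chi_R(z)\qquad\text{for all }S\subseteq[N]\setminus Z .
\end{equation}

\begin{definition}
A function $F$ on a cube is \emph{$(g,\tau)$-resilient} if $|\hat F(S)|\le\tau$ whenever $1\le|S|\le g$.
\end{definition}

By \eqref{eq:restrict}, fixing at most $g$ coordinates of such a function changes its mean by at most $2^g\tau$. We use the following form of hypercontractivity.

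\begin{theorem}[Bonami \cite{Bonami}; see {\cite[Chapter 10]{ODonnell}}]\label{thm:bonami}
For every $r\ge2$ and $H:\cube\to\R$,
\[
\|H\|_r^2\le\sum_{U\subseteq[N]}(r-1)^{|U|}\hat H(U)^2 .
\]
\end{theorem}

\subsection{Stationary families}

A random family $(W(s))_{s\in\Z^N}$ is \emph{stationary} if $(W(s+v))_{s\in\Z^N}$ has the same distribution for every $v\in\Z^N$. We identify a random subset of $\Z^N$ with its indicator family. When we call a tuple of families stationary, we mean that they are jointly stationary.

Anything computed from a stationary family by a rule that commutes with translations is stationary jointly with it. We also often shift a stationary family by a random vector that is independent of it. This is justified by conditioning on the vector.

\begin{definition}\label{def:levelsum}
A \emph{level-sum strategy} consists of an integer $N$ and a stationary tuple $(J_1,\ldots,J_n)$ of random maps from $\Z^N$ to nonempty subsets of $[N]$, independent of the hats. The stacks are truncated to their first $N$ levels, and player $i$ names
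\[
J_i(s^i),\qquad\text{where}\quad s^i=\sum_{j\ne i}x^j\in\Z^N .
\]
\end{definition}

For example, the players may add a shared uniform element of $(\Z/M\Z)^N$ to $s^i$ and apply arbitrary functions to the result. Both $N$ and $M$ may depend on $n$. Winkler's strategy, which adds up the positions of the lowest black hats, is not of this form.

\section{Two Inequalities for Stationary Sets}

This section contains our two main tools. The first provides lists whose errors are confined to a small set, at the price of sometimes being undefined. The second shows that if the lists are always defined and have bounded length, then errors occur in every set of positive density.

Call $x\in\cube$ \emph{$G$-heavy} if $|x|\ge(1-1/G)N/2$.

\begin{theorem}\label{thm:cover}
For every integer $G\ge1$ there is $N_0$ such that the following holds for all $N\ge N_0$, all integers $1\le g\le G$ and all $D>0$. There is a stationary pair $(J,B)$, where $B\subseteq\Z^N$ and each $J(s)$ is either a $g$-element subset of $[N]$ or the symbol $\bot$, such that
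\begin{enumerate}
\item $\Pr[J(s)=\bot]=e^{-D}$ for every $s$;
\item $\Pr[t\in B]\le15\sqrt g\,2^{-g}D$ for every $t$;
\item almost surely, for every $s$ with $J(s)\ne\bot$ and every $G$-heavy $x$ that misses $J(s)$, we have $s+x\in B$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hit}
For every integer $g\ge1$ and every $0<\alpha\le1$ there is $\delta=\delta(g,\alpha)>0$ such that the following holds for all $N$. Let $(A,J)$ be stationary, where $A\subseteq\Z^N$ satisfies $\Pr[0\in A]\ge\alpha$ and each $J(s)$ is a subset of $[N]$ of size at most $g$. Let $x\in\cube$ be uniform and independent of $(A,J)$. Then
\[
\Pr[\,x\in A\text{ and }x\text{ misses }J(0)\,]\ge\delta .
\]
For $g=1$ one can take $\delta=\alpha^5/5$.
\end{theorem}

We begin with the construction.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $N>2G$ and $\rho=1-2g/N$. For $y\in\Z^N$ define
\[
w(y)=\begin{cases}(1-\rho)^N\rho^{|y|}&\text{if }y\ge0,\\0&\text{otherwise.}\end{cases}
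\]
This is the law of $N$ independent geometric variables, each equal to $0$ with probability $2g/N$. Let $\zeros(y)=\{k:y_k=0\}$, and let $\pi$ be the total weight of the vectors $y$ with $|\zeros(y)|=g$. As $N\to\infty$,
\[
\pi=\binom Ng\Big(\frac{2g}N\Big)^g\Big(1-\frac{2g}N\Big)^{N-g}
\longrightarrow e^{-2g}\frac{(2g)^g}{g!}\ \ge\ \frac{2^ge^{-g}}{e\sqrt g},
\]
where we used $g!\le e\sqrt g\,(g/e)^g$. Choose $N_0>2G$ so that for all $N\ge N_0$ and $g\le G$,
\begin{equation}\label{eq:pi}
\pi\ge\frac{2^ge^{-g}}{2e\sqrt g}.
\end{equation}

Let $(u_c)_{c\in\Z^N}$ be independent exponential variables of mean $1$. Almost surely they are positive and distinct. We say that $c$ \emph{covers} $s$ if
\[
|\zeros(c-s)|=g\qquad\text{and}\qquad u_c\le\frac D\pi\,w(c-s).
\]
In particular this forces $c\ge s$. The expected number of points covering $s$ is at most $D$, so almost surely there are finitely many. If there are none, put $J(s)=\bot$. Otherwise put $J(s)=\zeros(c-s)$, where $c$ is the covering point with the smallest $u_c$. Finally, let
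\[
B=\Big\{t:\ u_c\le\frac D\pi\,e^{1-g}\,w(c-t)\ \text{ for some }c\Big\}.
\]
These rules commute with translations, so $(J,B)$ is stationary.

By independence,
\[
\Pr[J(s)=\bot]=\prod_{y:\,|\zeros(y)|=g}\exp\Big(-\frac D\pi w(y)\Big)=e^{-D},
\]
which is the first property. By a union bound and \eqref{eq:pi},
\[
\Pr[t\in B]\le\frac D\pi e^{1-g}\le2e^2\sqrt g\,2^{-g}D\le15\sqrt g\,2^{-g}D,
\]
which is the second.

For the third, let $c$ be the point that defines $J(s)$, let $y=c-s$, and suppose that a $G$-heavy $x$ misses $\zeros(y)$. Then $y_k\ge1$ whenever $x_k=1$. Hence $y-x\ge0$, and $w(y)=\rho^{|x|}w(y-x)$. Moreover,
\[
\rho^{|x|}\le\exp\Big(-\frac{2g}N\cdot\Big(1-\frac1G\Big)\frac N2\Big)=e^{-g+g/G}\le e^{1-g}.
\]
Therefore $u_c\le\frac D\pi w(y)\le\frac D\pi e^{1-g}w\big(c-(s+x)\big)$, so $s+x\in B$.
\end{proof}

The proof of Theorem~\ref{thm:hit} uses two lemmas. The first is a regularity lemma which also records why each coordinate was fixed.

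\begin{lemma}\label{lem:regular}
For every $g\ge1$ and $\tau>0$ there is an integer $d$ such that for all $N$, every $F:\cube\to[0,1]$ has a set $Z(F)\subseteq[N]$ of size at most $d$ with the following properties.
\begin{enumerate}
\item For all but a $\tau$ fraction of $z\in\{0,1\}^{Z(F)}$, the function $F_z$ is $(g,\tau)$-resilient.
\item Every element of $Z(F)$ lies in a set $S$ with $|S|\le d$ and $|\hat F(S)|\ge\tau2^{-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $Z=\emptyset$, and repeat the following step as long as the first property fails for $Z$. For every $z$ such that $F_z$ is not resilient, choose $S_z\subseteq[N]\setminus Z$ with $1\le|S_z|\le g$ and $|\widehat{F_z}(S_z)|>\tau$. Then add all the sets $S_z$ to $Z$.

Consider the energy $\E_z[(\E F_z)^2]\in[0,1]$. By Parseval's identity, a step increases it by at least the average over $z$ of $\widehat{F_z}(S_z)^2$, where a resilient $z$ contributes $0$. This is more than $\tau^3$. Hence there are at most $\tau^{-3}$ steps. A step increases $|Z|$ by at most $g2^{|Z|}$, so the final size is bounded by some $d=d(g,\tau)$.

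When $S_z$ is added, \eqref{eq:restrict} gives a subset $R$ of the current set $Z$ with $|\hat F(R\cup S_z)|\ge\tau2^{-d}$. The set $R\cup S_z$ is contained in the final set $Z(F)$. This proves the second property.
\end{proof}

The second lemma concerns all the unit cubes through one lattice point. It says that their large Fourier coefficients are mostly supported on one bounded list. For $f:\{-1,0,1\}^N\to[0,1]$ and $x\in\cube$, define $f^x:\cube\to[0,1]$ by $f^x(x')=f(x'-x)$.

\begin{lemma}\label{lem:common}
For every $d\ge1$ and $\theta,\eta>0$ there is $\ell$ such that for all $N$, every $f:\{-1,0,1\}^N\to[0,1]$ has a set $L(f)\subseteq[N]$ of size at most $\ell$ for which
\[
\Pr_x\Big[\exists S\not\subseteq L(f):\ |S|\le d\ \text{ and }\ |\widehat{f^x}(S)|\ge\theta\Big]\le\eta .
\]
\end{lemma}

\begin{proof}
Let $x,x'$ be independent and uniform, and write $\xi_k=2x_k-1$ and $\xi'_k=2x'_k-1$. The three functions
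\[
1,\qquad\frac{\xi'_k-\xi_k}{\sqrt2},\qquad\xi_k\xi'_k
\]
depend only on $x'_k-x_k$ and are orthonormal. So they form a basis for the functions of this three-valued variable. We can therefore write
\[
f(x'-x)=\sum_{P\cap Q=\emptyset}a_{P,Q}\prod_{k\in P}\frac{\xi'_k-\xi_k}{\sqrt2}\prod_{k\in Q}\xi_k\xi'_k,
\qquad\sum_{P,Q}a_{P,Q}^2\le1 .
\]
Let $H_S(x)=\widehat{f^x}(S)$. Extracting the coefficient of $\chi_S(x')$ gives
\[
H_S(x)=\sum_{P,Q:\ Q\subseteq S\subseteq P\cup Q}a_{P,Q}\,2^{-|P|/2}(-1)^{|P\setminus S|}\,\chi_{(P\setminus S)\cup Q}(x).
\]
For fixed $S$, the set $U=(P\setminus S)\cup Q$ determines the pair, since $Q=U\cap S$ and $P=(S\setminus U)\cup(U\setminus S)$. So the last display is the Fourier expansion of $H_S$. If $|S|\le d$ then $|U|\le|P|+d$, and Theorem~\ref{thm:bonami} with $r=5/2$ gives
\[
\|H_S\|_{5/2}^2\le b_S:=\Big(\frac32\Big)^d\sum_{P,Q:\ Q\subseteq S\subseteq P\cup Q}\Big(\frac34\Big)^{|P|}a_{P,Q}^2 .
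\]
A pair $(P,Q)$ contributes to at most $(|P|+1)^d$ sets $S$ of size at most $d$. Hence
\[
\sum_{|S|\le d}b_S\le C:=\Big(\frac32\Big)^d\max_{m\ge0}\ (m+1)^d\Big(\frac34\Big)^m ,
\]
and $C$ depends only on $d$.

Choose $\kappa>0$ with $\theta^{-5/2}\kappa^{1/4}C\le\eta$. Let $L(f)$ be the union of all sets $S$ with $|S|\le d$ and $b_S\ge\kappa$. Then $|L(f)|\le\ell:=dC/\kappa$. By Markov's inequality, the probability in the statement is at most
\[
\sum_{|S|\le d,\ b_S<\kappa}\theta^{-5/2}\,b_S^{5/4}\le\theta^{-5/2}\kappa^{1/4}C\le\eta. \qedhere
\]
\end{proof}

We can now prove the second inequality.

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Let $\tau=2^{-g-3}\alpha$, and let $d$ be given by Lemma~\ref{lem:regular}; we may assume $d\ge1$. Let $\ell$ be given by Lemma~\ref{lem:common} with $\theta=\tau2^{-d}$ and $\eta=\alpha/8$. Fix once and for all a choice of $Z(F)$ for every $F$ and of $L(f)$ for every $f$. For $s,t\in\Z^N$ define
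\[
F^s(y)=1_A(s+y)\quad(y\in\cube),\qquad f_t(v)=1_A(t+v)\quad(v\in\{-1,0,1\}^N),
\]
and put $Z_s=Z(F^s)$ and $L_t=L(f_t)$. Notice that $F^{t-x}=(f_t)^x$.

Call a pair $(s,x)\in\Z^N\times\cube$ \emph{good} if, with $z$ the restriction of $x$ to $Z_s$,
\begin{itemize}
\item[(a)] $(F^s)_z$ has mean at least $\alpha/2$;
\item[(b)] $(F^s)_z$ is $(g,\tau)$-resilient;
\item[(c)] $Z_s\subseteq L_{s+x}$.
\end{itemize}
We first show that good pairs are frequent. Take $s=0$ and $x$ uniform. The mean of $(F^0)_z$ lies in $[0,1]$ and has expectation $\Pr[x\in A]\ge\alpha$, so (a) holds with probability at least $\alpha/2$. Property (b) fails with probability at most $\tau\le\alpha/16$. By stationarity, (c) fails with probability $\Pr[Z_{-x}\not\subseteq L_0]$. This is at most $\alpha/8$, by the second property in Lemma~\ref{lem:regular} and by Lemma~\ref{lem:common} applied to $f_0$. Using stationarity again,
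\begin{equation}\label{eq:good}
\Pr[(-x,x)\text{ is good}]=\Pr[(0,x)\text{ is good}]\ge\alpha/4 .
\end{equation}

Next, let $\beta=2^{-d-g}\alpha/4$, and let $X$ be the stationary set of all points $s$ with
\[
\Pr_{y\in\cube}[\,s+y\in A\text{ and }y\text{ misses }J(s)\,]\ge\beta .
\]
We claim that every good pair $(s,x)$ produces a point of $X$. Let $\tilde x$ be obtained from $x$ by setting the coordinates in $Z_s$ to $0$, and let $\tilde s=s+x-\tilde x$. If $y$ vanishes on $Z_s$, then $1_A(\tilde s+y)$ is the value of $(F^s)_z$ at the remaining coordinates of $y$. Condition in addition on $y$ vanishing on $J(\tilde s)$. This fixes at most $g$ more coordinates, so by (a) and (b) the conditional probability that $\tilde s+y\in A$ is at least $\alpha/2-2^g\tau\ge\alpha/4$. A uniform $y$ vanishes on $Z_s\cup J(\tilde s)$ with probability at least $2^{-d-g}$. Hence $\tilde s\in X$.

It remains to bound the density of $X$. Fix $(A,J)$ and consider all $x$ for which $(-x,x)$ is good. For each of them, the claim gives $-\tilde x\in X$. By (c), $x$ and $\tilde x$ agree outside the set $L_0$, which does not depend on $x$. So the map $x\mapsto\tilde x$ is at most $2^\ell$-to-one, and
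\[
\Pr_x[-x\in X]\ge2^{-\ell}\Pr_x[(-x,x)\text{ is good}].
\]
Taking expectations and using \eqref{eq:good} and stationarity, we get $\Pr[0\in X]\ge2^{-\ell}\alpha/4$. The theorem follows with $\delta=\beta2^{-\ell}\alpha/4$.

For $g=1$ there is a direct argument. Choose $b\in(1/2,2/3)$ with $b-b^5=1/2$. Let $y^1,\ldots,y^5\in\cube$ have independent coordinates, each equal to $1$ with probability $b$, independently of $(A,J)$. By stationarity and Jensen's inequality, all five points lie in $A$ with probability at least $\alpha^5$. Let $s$ be their coordinatewise minimum, and let $x^j=y^j-s$. Each $x^j$ is uniform in $\cube$, and at every level at least one $x^j$ vanishes. Since $|J(s)|\le1$, some $x^j$ misses $J(s)$. Hence, by stationarity,
\[
\alpha^5\le\sum_{j=1}^5\Pr[\,s+x^j\in A,\ x^j\text{ misses }J(s)\,]=5\Pr[\,x\in A,\ x\text{ misses }J(0)\,].\qedhere
\]
\end{proof}

\section{Hat Guessing}

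In this section we derive our results on the hat game. They are stated in Section~\ref{subsec:results}. We describe the two strategies in Section~\ref{subsec:strategies} and analyze them in Section~\ref{subsec:analysis}. The limitations are proved in Section~\ref{subsec:limits}.

\subsection{The three results}\label{subsec:results}

\begin{theorem}\label{thm:lists}
For all integers $n,h\ge1$ there is a level-sum strategy for $n$ players that loses with probability at most $180\sqrt h\,2^{-h}$, and in which the length $\Lambda_i$ of the list of player $i$ satisfies
\[
\Pr[\Lambda_i>h+j]\le\exp(-2^{j/2})\quad\text{for all integers }j\ge0 .
\]
In particular $\E[\Lambda_i]\le h+1$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
For $0<\eps\le1/4$, let $g_n(\eps)$ be the infimum of the expected average list length over all strategies for $n$ players that win with probability at least $1-\eps$. There is an absolute constant $C$ such that for all $n$,
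\[
\log_2\frac1\eps\ \le\ g_n(\eps)\ \le\ \log_2\frac1\eps+\frac12\log_2\log_2\frac1\eps+C .
\]
\end{corollary}

\begin{theorem}\label{thm:budget}
For all $n\ge1$ and $0<\eps\le1$,
\[
V_n(\eps)\ge\frac1{2\log_2(1/\eps)+16}.
\]
\end{theorem}

\begin{theorem}\label{thm:levelsum}
For every $g\ge1$ and $0<\gamma\le1$ there is $n_0$ such that for $n>n_0$, every level-sum strategy for $n$ players whose lists have length at most $g$ wins with probability less than $\gamma$. For $g=1$, every such strategy wins with probability $O\big((\log n/n)^{1/5}\big)$.
\end{theorem}

\subsection{The two strategies}\label{subsec:strategies}

\paragraph{The covering strategy.}
Given $n$ and $h$, let $m\ge0$ be the least integer with $\exp(-2^{m/2})\le2^{-h}/n$, and let $G=h+m$. Choose $N$ so large that Theorem~\ref{thm:cover} applies with this $G$, and that a uniform $x\in\cube$ is $G$-heavy with probability at least $1-2^{-h}/n$. This is possible by the law of large numbers.

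For $j=0,\ldots,m$, let $(J^{(j)},B^{(j)})$ be independent pairs given by Theorem~\ref{thm:cover} with
\[
g=h+j\qquad\text{and}\qquad D=2^{j/2}.
\]
Put $J(s)=J^{(j)}(s)$ for the least $j$ such that $J^{(j)}(s)\ne\bot$, and put $J(s)=[G]$ if there is no such $j$. Player $i$ names $J(s^i)$. This is a level-sum strategy, and all its lists have length between $h$ and $G$.

\paragraph{The budgeted strategy.}
Given $n$ and $\eps$, let $K=\lceil\log_2(52/\eps)\rceil$. For a stack $x$, let $\phi(x)\in\{0,\ldots,K\}$ be the level of its lowest black hat if this level is at most $K$, and $0$ otherwise. The players share a uniform residue $r$ modulo $K+1$. As in Winkler's strategy, player $i$ computes the residue $v_i\in\{0,\ldots,K\}$ with
\[
v_i\equiv r-\sum_{j\ne i}\phi(x^j)\pmod{K+1}.
\]
If $v_i\ne0$, she names the single level $v_i$. If $v_i=0$, she names the list given by the covering strategy with $h=12$. The latter is played on the levels above $K$, with independent shared randomness.

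\subsection{Analysis of the two strategies}\label{subsec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
We use the covering strategy. Let $t=\sum_i x^i$, so that $s^i+x^i=t$ for every $i$. By the third property in Theorem~\ref{thm:cover}, the team almost surely wins unless one of the following events occurs.
\begin{itemize}
\item Some $x^i$ is not $G$-heavy. This has probability at most $2^{-h}$.
\item $J^{(m)}(s^i)=\bot$ for some $i$. This has probability at most $n\exp(-2^{m/2})\le2^{-h}$.
\item $t\in B^{(j)}$ for some $j$. Since $t$ is independent of the sets $B^{(j)}$, this has probability at most
\[
\sum_{j\ge0}15\sqrt{h+j}\;2^{-h-j}\,2^{j/2}\le15\sqrt h\,2^{-h}\sum_{j\ge0}(1+j)2^{-j/2}\le175\sqrt h\,2^{-h}.
\]
Here we used that the last sum equals $(1-2^{-1/2})^{-2}<11.66$.
\end{itemize}
The three bounds add up to less than $180\sqrt h\,2^{-h}$.

If $\Lambda_i>h+j$, then $j<m$ and $J^{(j)}(s^i)=\bot$. This has probability at most $\exp(-2^{j/2})$. Finally, $\sum_{j\ge0}\exp(-2^{j/2})<1$, so $\E[\Lambda_i]\le h+1$.
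\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
We use the budgeted strategy. Let $\mathcal E$ be the event that $r\equiv\sum_i\phi(x^i)\pmod{K+1}$. It has probability $1/(K+1)$, and it is independent of the hats and of the randomness of the covering strategy.

Condition on $\mathcal E$. Then $v_i=\phi(x^i)$ for all $i$, so every player with $v_i\ne0$ names a black hat. The remaining players all succeed if the covering strategy wins on the levels above $K$. By Theorem~\ref{thm:lists}, this fails with probability at most $180\sqrt{12}\cdot2^{-12}<1/4$.

Player $i$ uses the covering strategy exactly when her lowest $K$ hats are white. This has probability $2^{-K}$, and it is independent of the list that the covering strategy gives her, whose expected length is at most $13$. So the total length of the lists exceeds $n$ by at most $13\cdot2^{-K}n\le\eps n/4$ in expectation. By Markov's inequality, it exceeds $(1+\eps)n$ with probability at most $1/4$.

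Altogether $V_n(\eps)\ge\frac1{2(K+1)}$, and $K+1\le\log_2(1/\eps)+8$.
\end{proof}

\subsection{Limitations}\label{subsec:limits}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The list of player $i$ is independent of her stack. If its length is $\Lambda_i$, then she fails with probability $\E[2^{-\Lambda_i}]\ge2^{-\E[\Lambda_i]}$. So winning with probability $1-\eps$ requires $\E[\Lambda_i]\ge\log_2(1/\eps)$ for every $i$.

For the upper bound, apply Theorem~\ref{thm:lists} with the least $h$ such that $180\sqrt h\,2^{-h}\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levelsum}]
Let $(J_1,\ldots,J_n)$ be a level-sum strategy whose lists have length at most $g$, and suppose that it wins with probability at least $\gamma$. For $t\in\Z^N$ define the random variables
\[
e_i(t)=\Pr_{x\in\cube}[\,x\text{ misses }J_i(t-x)\,].
\]
Condition on the hats and shift all the maps $J_i$ by $\sum_j x^j$. By stationarity, the probability of winning equals the probability that no $x^i$ misses $J_i(-x^i)$. Given the maps, these $n$ events are independent. Hence
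\[
\gamma\le\E\prod_{i=1}^n\big(1-e_i(0)\big)\le\E\exp\Big(-\sum_{i=1}^n e_i(0)\Big).
\]
Let $A=\{t:\sum_i e_i(t)\le\ln(2/\gamma)\}$. The last inequality gives $\Pr[0\in A]\ge\gamma/2$.

For every $i$ the pair $(A,J_i)$ is stationary. Theorem~\ref{thm:hit}, followed by a shift by $x$, gives
\[
\delta(g,\gamma/2)\le\Pr[\,0\in A\text{ and }x\text{ misses }J_i(-x)\,]=\E\big[1_{0\in A}\,e_i(0)\big].
\]
Summing over $i$ and using the definition of $A$, we obtain
\[
n\,\delta(g,\gamma/2)\le\ln(2/\gamma).
\]
This bounds $n$ in terms of $g$ and $\gamma$. For $g=1$ it reads $n\gamma^5\le160\ln(2/\gamma)$, which gives $\gamma=O\big((\log n/n)^{1/5}\big)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFKK} N.~Alon, E.~Friedgut, G.~Kalai, and G.~Kindler.
The success probability in Levine's hat problem, and independent sets in graphs.
\emph{SIAM J. Discrete Math.}, 37(4), 2023.

\bibitem{Bonami} A.~Bonami.
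\'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\emph{Ann. Inst. Fourier}, 20(2):335--402, 1970.

\bibitem{Buhler} J.~Buhler, C.~Freiling, R.~Graham, J.~Kariv, J.~R. Roche, M.~Tiefenbruck, C.~Van Alten, and D.~Yeroshkin.
On Levine's notorious hat puzzle.
\emph{Integers}, 21A, 2021.

\bibitem{EMV} T.~Ebert, W.~Merkle, and H.~Vollmer.
On the autoreducibility of random sequences.
\emph{SIAM J. Comput.}, 32(6):1542--1569, 2003.

\bibitem{Green} B.~Green.
A Szemer\'edi-type regularity lemma in abelian groups, with applications.
\emph{Geom. Funct. Anal.}, 15(2):340--376, 2005.

\bibitem{HHM} J.~H\k{a}z\l{}a, T.~Holenstein, and E.~Mossel.
Product space models of correlation: between noise stability and additive combinatorics.
\emph{Discrete Analysis}, 2018.

\bibitem{KT} J.~Kleinberg and \'E.~Tardos.
Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields.
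\emph{J. ACM}, 49(5):616--639, 2002.

\bibitem{LiElGamal} C.~T. Li and A.~El Gamal.
Strong functional representation lemma and applications to coding theorems.
\emph{IEEE Trans. Inform. Theory}, 64(11):6967--6978, 2018.

\bibitem{ODonnell} R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{Rogers} C.~A. Rogers.
A note on coverings.
\emph{Mathematika}, 4:1--6, 1957.

\end{thebibliography}

\appendix

\section{Comparison with Levine's Conjecture}\label{app:compare}

We first restate the conjecture in our notation.

\begin{conjecture}[Levine]\label{conj:levine}
$\lim_{n\to\infty}V_n(0)=0$.
\end{conjecture}

Let $V(\eps)=\inf_n V_n(\eps)$. Theorem~\ref{thm:budget} says that $V(\eps)>0$ for every $\eps>0$. Here we show that the conjecture is precisely a statement about the limit of this quantity.

\begin{theorem}\label{thm:compare}
Conjecture~\ref{conj:levine} holds if and only if $V(\eps)\to0$ as $\eps\to0$. Moreover, if $V(\eps)\log(1/\eps)\to\infty$ as $\eps\to0$, then $V_n\log n\to\infty$.
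\end{theorem}

The proof uses a sampling argument.

\begin{lemma}\label{lem:sample}
If $\eps\ge0$, $1\le m\le n$ and $m\eps<1$, then $V_m\ge(1-m\eps)\,V_n(\eps)$.
\end{lemma}

\begin{proof}
Take a strategy for $n$ players, and let $p$ be the probability that it wins within the budget. On this event at most $\eps n$ players name more than one level. A uniformly random set of $m$ players avoids all of them with probability at least $1-m\eps$.

By averaging, we can fix the set of $m$ players, the stacks of the other players and the shared randomness so that the following holds. With probability at least $(1-m\eps)p$ over their own stacks, each of the $m$ players names exactly one level and succeeds. Let each of them name the least element of her list. This is a strategy for $\textsc{hats}(m)$ that wins with at least that probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
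The case $\eps=0$ of the lemma shows that $V_n$ is non-increasing. Since $V_n(\eps)\ge V_n$, we have $V(\eps)\ge\lim_n V_n$ for all $\eps$. In the other direction, the lemma gives $V(\eps)\le2V_m$ whenever $m\eps\le1/2$. These two bounds prove the first assertion. The second follows by taking $\eps=1/(2m)$.
\end{proof}

\end{document}
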